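\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bfr}{\mathbf r}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal Pass--Precision Trade-offs for $\ell_p$ Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{coreset} lets a streaming algorithm solve $\ell_p$ regression to a $(1+\eps)$ factor in one pass, with space polynomial in $1/\eps$. Iterative refinement makes the space polylogarithmic in $1/\eps$, but takes about $\log(1/\eps)$ passes. It was not known whether these passes are needed, or what lies between the two regimes. We determine the trade-off for every $p>1$. With $R$ passes, $\eps^{-1/R}$ bits are necessary and sufficient to output a $(1+\eps)$-approximate solution, and $\eps^{-2/(2R-1)}$ bits are necessary and sufficient to estimate the optimal cost, up to factors polynomial in the dimension, the bit length, and $\log(n/\eps)$. The lower bounds hold whenever $p$ is not an even integer and the dimension is at least $4\log(1/\eps)$. For even $p$, one pass gives an exact answer.

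We draw two consequences. First, iterative refinement is nearly optimal: any method that accesses the data through gradients, Hessians, or weighted least squares problems of polynomial precision needs $\Omega(\log(1/\eps)/\log\log(1/\eps))$ iterations. Second, weak coresets that can be built in one pass have size linear in $1/\eps$ for every $p>1$, and this is optimal for non-even $p$. This settles the dependence on $\eps$ in the streaming form of a question of Woodruff and Yasuda.
\end{abstract}

\section{Introduction}

In $\ell_p$ regression we are given $\bfA\in\mathbb R^{n\times d}$ and $\bfb\in\mathbb R^n$, and we study
\[
 f(\bfx)=\|\bfA\bfx-\bfb\|_p^p,\qquad \OPT=\min_{\bfx\in\mathbb R^d}f(\bfx).
\]
Much of the interest in coresets for this problem comes from inputs that are too large to store and must be scanned row by row. We work in the standard model for such inputs.

\begin{Definition}[$R$-pass algorithm]
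The entries of $\bfA$ and $\bfb$ are integers of absolute value at most $2^B$. An \emph{$R$-pass algorithm} reads the rows $(\bfa_i,b_i)$ in a fixed order, $R$ times. Its \emph{space} is the largest number of bits that it keeps between two rows. It may be randomized, its running time is unrestricted, and its output is computed from its final memory.
\end{Definition}

\begin{Definition}[Solving and estimating]
An algorithm \emph{solves} $\ell_p$ regression to precision $\eps$ if it outputs $\hat\bfx$ with $f(\hat\bfx)\le(1+\eps)\OPT$. It \emph{estimates} to precision $\eps$ if it outputs $V=(1\pm\eps)\OPT$. In both cases it must succeed with probability at least $9/10$.
\end{Definition}

One pass suffices for both tasks with $\tilde O(\eps^{-2}d^{\max\{1,p/2\}})$ stored rows, by maintaining a strong coreset \cite{WY23,WWXZ26}. For solving, the dependence on $\eps$ improves to $1/\eps$ when $1<p<2$ \cite{MMWY22,CLS22}. For $p>2$, the best known weak coresets have dependence $\min\{\eps^{-2},\eps^{1-p}\}$, and Woodruff and Yasuda \cite{WY24} ask for the true size of weak coresets.

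\subsection{High precision $\ell_p$ regression}

Bounds polynomial in $1/\eps$ are of no use when many digits of the answer are required. A separate line of work gives algorithms with $\log(1/\eps)$ dependence \cite{BCLL18,AKPS19,JLS22}. The main tool is \emph{iterative refinement} \cite{AKPS19}, in which each step removes a constant fraction of the remaining error by approximately solving a residual problem. The residual problem can itself be sparsified \cite{ABKS21,JLLS24}, but it changes at each step, so the data must be read again. We ask how often this has to happen.

\subsubsection{Exact algorithms for even $p$}

If $p$ is an even integer, then $f$ is a polynomial with $O(d^p)$ integer coefficients. One pass computes all of them in $O(d^p(B+\log n))$ bits, so the space does not depend on $\eps$. For $p=2$, these are the normal equations.

\subsubsection{Challenges for other $p$}

For other $p$ one might still hope for far fewer than $\log(1/\eps)$ passes. The loss $|z|^p$ has many derivatives when $p$ is large, a pass can compute all derivatives of $f$ up to any fixed order, and Newton-type methods often need only $\log\log(1/\eps)$ steps.

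Known lower bounds do not exclude this. Li, Wang, and Woodruff \cite{LWW21} show that a \emph{single} summary answering queries for $\|\bfA\bfx\|_p^p$ needs $\tilde\Omega(\eps^{-2})$ bits when $p$ is not even, and Li \cite{Li26} raises this to $\tilde\Omega(d^2/\eps^2)$ for summaries that answer all queries. The bounds of \cite{CW09,LLW23} that grow with $1/\eps$ allow each entry to be split additively. Those of \cite{DKS19,VWW20,GLP24} concern the dimension and the bit length. Multi-pass lower bounds are known for exact low-dimensional linear programming \cite{CC07,AKZ19}, where hard constraints can encode combinatorial structure. The $\ell_p$ objective has no constraints and is differentiable. To our knowledge, no lower bound on the number of passes that grows with $1/\eps$ was known for any $1<p<\infty$.

\subsection{Solving $\ell_p$ regression in $R$ passes}

Our main result gives the exact exponent of $1/\eps$ for every number of passes. Constants and polynomials may depend on $p$, and logarithms are base $2$.

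\begin{Theorem}[Solving]\label{thm:solve}
Let $p>1$, $0<\eps\le1/2$, and $R\ge1$. There is an $R$-pass algorithm that solves $\ell_p$ regression to precision $\eps$ in
\[
 \eps^{-1/R}\cdot\poly(d,B,\log(n/\eps))
\]
bits. If $p$ is not an even integer, there is $c>0$ such that for $R\le c\log(1/\eps)$ and $d\ge4\log(1/\eps)$, every such algorithm needs
\[
 \eps^{-1/R}\cdot d/\poly\log(1/\eps)
\]
bits, even when $B=O(\log(1/\eps))$ and $n\le d\cdot\eps^{-O(1/R)}$.
\end{Theorem}

The two bounds do not match in $d$, and we make no claim about running time.

\subsubsection{Lower bound: regression as a lookup table}

We start from the observation of \cite{LWW21} that, for non-even $p$, the function $|\langle\bfa,\bfx\rangle|^p$ has large Fourier coefficients of high degree on the Boolean cube. They use it to hide $N$ bits in the values of the objective, at relative size about $N^{-1/2}$. Li \cite{Li26} reads such hidden bits from derivatives.

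We make the \emph{minimizer} perform the lookup. For any table $F:\{\pm1\}^k\to\{\pm1\}^k$ with $N=2^k$ entries, we build an $\ell_p$ objective in two vectors $\bfy$ and $\bfz$. If $\bfy$ is close to a vertex $u$, then the best $\bfz$ is close to $F(u)$, and a wrong $\bfz$ raises the cost by a fraction of about $1/N$. We then join $R$ of these objectives, each weighted about $1/N$ times the previous one. A solution of precision about $N^{-R}$ must evaluate the composition of all $R$ tables. This is pointer chasing \cite{NW93,GM09}, which needs about $N$ bits when the tables arrive in reverse order.

The difficulty is that errors compound. A perturbation of $\bfy$ mixes in neighbouring table entries and changes the size of the signal, and even a constant amplification per stage would ruin long chains. We remove the first effect, to first order, by encoding each bit twice. We control the second by Euler's identity for the homogeneous loss, after diluting the query with constant coordinates. The lookup then shrinks errors, and chains of any length are stable.

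\subsubsection{Upper bound: a factor of $s$ from $s$ rows}

A $(1+\delta)$-sparsifier of the residual problem has $\delta^{-2}$ rows and is only guaranteed to reduce the error by a factor of $\delta$. This would give $\eps^{-2/R}$. To reach $\eps^{-1/R}$, we use the principle behind fast rates in statistics \cite{BBM05}: the variance of the sampled excess cost should be proportional to the excess cost itself.

After the first pass, one must also subtract a linear term from each loss and sum these terms exactly, as in \cite{AKPS19,JZ13}. For $p>2$, the obvious choice of the tangent at the current iterate destroys the variance bound, since a residual may move to $0$, where the loss has no curvature. We therefore subtract the tangent only from rows whose residuals cannot approach $0$. The sample is maintained by repeated coin tosses, in the spirit of resparsification \cite{KPPS17}.

\subsection{Estimating the optimal cost in $R$ passes}

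Estimating $\OPT$ costs exactly half a pass more in the exponent.

\begin{Theorem}[Estimating]\label{thm:estimate}
Theorem \ref{thm:solve} holds for estimating $\OPT$, with $\eps^{-1/R}$ replaced by $\eps^{-2/(2R-1)}$ and with the factor $d$ removed from the lower bound.
\end{Theorem}

For $R=1$, this recovers the familiar $\eps^{-2}$ of strong coresets.

\subsection{Applications: optimality of iterative refinement}

Solving for $R$ determines the number of passes, including its leading constant when $\log S\gg\log\log(1/\eps)$.

\begin{Corollary}\label{cor:passes}
Let $p>1$ not be an even integer, and let $\eps$ be sufficiently small. Consider instances with $d=\lceil4\log(1/\eps)\rceil$, $B=O(\log(1/\eps))$, and $n=\poly(1/\eps)$. The least number $R$ of passes needed to solve them in $S$ bits satisfies
\[
 \frac{\log(1/\eps)}{\log S+O(\log\log(1/\eps))}\le R\le\left\lceil\frac{\log(1/\eps)}{\log S-O(\log\log(1/\eps))}\right\rceil,
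\]
where the upper bound applies when its denominator is at least $1$.
\end{Corollary}

This also constrains algorithms that were not designed for streams. A \emph{summation query} names a function $\varphi$, whose values are integer vectors of $\poly(d,B,\log(n/\eps))$ bits, and receives $\sum_i\varphi(\bfa_i,b_i)$. One query can return, to polynomial precision, a gradient, a Hessian, a derivative tensor of fixed order, or the normal equations of a reweighted least squares problem.

\begin{Corollary}\label{cor:iterations}
On the same instances, solving to precision $\eps$ takes $\Omega(\log(1/\eps)/\log\log(1/\eps))=\Omega(d/\log d)$ adaptive summation queries.
\end{Corollary}

Thus no such method converges quadratically on all inputs, however smooth the loss is.

\subsection{Applications: weak coresets}

Offline, weak coresets for one response are small for an elementary reason (compare \cite{HMSY25} for least squares). Keep a basis of the rows of $\bfA$, and use Carath\'eodory's theorem to find $d$ more weighted rows that cancel their gradient at the optimum. These at most $2d$ rows preserve the optimum exactly. This construction needs the solution in advance, so the question of \cite{WY24} is most meaningful for coresets that are built before all rows are known.

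The case $R=1$ of Theorem \ref{thm:solve} settles the dependence on $\eps$ for this version. Our first pass keeps a weighted subset of $\eps^{-1}\poly(d,B,\log(n/\eps))$ rows whose minimizer is $(1+\eps)$-approximate, for every $p>1$. For non-even $p$, every one-pass summary needs $\tilde\Omega(d/\eps)$ bits. In particular, the $\eps^{1-p}$ that \cite{WY24} prove necessary for many responses is not needed for one.

\subsection{Open directions}

Our polynomial factors in $d$ are not optimized.

\begin{Question}
What is the optimal joint dependence on $d$ and $\eps$ for $R$ passes?
\end{Question}

The lower bound uses dimension $\Omega(\log(1/\eps))$. In smaller dimensions, the smoothness of the loss may help.

\begin{Question}
What is the trade-off when $d$ is a constant?
\end{Question}

\section{Preliminaries}

We write $a\lesssim b$ for $a=O(b)$, and $a\pm b$ for a number in $[a-b,a+b]$. Let $q=\max\{2,p\}$, $\bar d=d+1$, $\bfr(\bfx)=\bfA\bfx-\bfb$, and $g(z)=\sgn(z)|z|^{p-1}$. The derivative of $|z|^p$ is $pg(z)$.

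\subsection{Divergences}

Define
\[
 \psi_c(z)=z^2(|c|+|z|)^{p-2},\qquad e(u,v)=\bigl(\sgn(u)|u|^{p/2}-\sgn(v)|v|^{p/2}\bigr)^2,
\]
with $\psi_c(0)=0$. For vectors, $e$ is summed over coordinates, so $\sqrt e$ is a metric. The next fact is standard (see \cite{AKPS19}).

\begin{Fact}\label{fact:div}
The quantities $|v|^p-|u|^p-pg(u)(v-u)$, $e(u,v)$, and $\psi_u(v-u)$ are within constant factors of each other. The function $\psi_c$ is even and increasing in $|z|$, and $\psi_c(\lambda z)\le\lambda^q\psi_c(z)$ for $\lambda\ge1$.
\end{Fact}
\begin{proof}
All three equal $|v|^p$ when $u=0$. Otherwise we may take $u=1$ by homogeneity and symmetry. They are then positive for $v\ne1$, asymptotic to positive multiples of $(v-1)^2$ as $v\to1$, and asymptotic to $|v|^p$ as $|v|\to\infty$. The last claims hold because $z\psi_c'(z)/\psi_c(z)$ lies between $2$ and $p$.
\end{proof}

The gradient of $f$ vanishes at a minimizer $\bfx^*$. Writing $\bfr^*=\bfr(\bfx^*)$, we therefore have a constant $C_1\ge1$ with
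\begin{equation}\label{eq:excess}
 e(\bfr^*,\bfr(\bfx))\le C_1(f(\bfx)-\OPT)\qquad\text{for all }\bfx.
\end{equation}

We bound sensitivities by barycentric spanners \cite{AK08}.

\begin{Lemma}\label{lem:spanner}
Let $K\subset\mathbb R^n$ be nonempty and compact, with span of dimension at most $\bar d$. For $\bfc\in\mathbb R^n$ and weights $w_i\ge0$,
\[
 \sum_i w_i\max_{\bfz\in K}\psi_{c_i}(z_i)\le\bar d^{\,q+1}\max_{\bfz\in K}\sum_i w_i\psi_{c_i}(z_i).
\]
\end{Lemma}
\begin{proof}
Choose a basis $\bfz^1,\bfz^2,\dots\in K$ of the span with maximum volume. By Cramer's rule, every $\bfz\in K$ has coefficients in $[-1,1]$ in this basis. Hence $|z_i|\le\bar d\max_l|z^l_i|$ and $\psi_{c_i}(z_i)\le\bar d^{\,q}\sum_l\psi_{c_i}(z_i^l)$. Now sum over $i$.
\end{proof}

\subsection{Bit sizes}

Let $L=C\cdot(d(B+\log(2nd))+\log(1/\eps))$ for a large constant $C$, and let $\mathcal B=[-2^L,2^L]^d$.

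\begin{Fact}\label{fact:bits}
Some minimizer $\bfx^*$ lies in $\mathcal B$. Either $\OPT=0$ or $2^{-L/2}\le\OPT\le2^{L/2}$.
\end{Fact}
\begin{proof}
The nonzero eigenvalues of an integer positive semidefinite matrix are at most its trace, and their product is a positive integer. So the nonzero singular values of $\bfA$ and $[\bfA\ \bfb]$ are at least $2^{-O(d(B+\log(2nd)))}$. Take $\bfx^*$ in the row span of $\bfA$ and use $\|\bfA\bfx^*\|_p\le2\|\bfb\|_p$. If $\OPT>0$, every vector in the kernel of $[\bfA\ \bfb]$ has last coordinate $0$, so $(\bfx^*,-1)$ is at distance at least $1$ from this kernel. This bounds $\OPT$ from below, and $\OPT\le\|\bfb\|_p^p$ bounds it from above.
\end{proof}

\section{Upper bounds}

The upper bounds follow by repeating one pass, which is analysed in Appendix \ref{app:pass}. A \emph{grid point} is a point of $\mathcal B$ whose coordinates are multiples of $2^{-C'L}$, for a large constant $C'$.

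\begin{Lemma}[One pass]\label{lem:pass}
Let $\bfc=0$, or let $\bfc=\bfr(\bfx_0)$ for a known grid point $\bfx_0$. Let $\delta,\zeta\in(0,1)$, and suppose that $e(\bfc,\bfr^*)\le\Phi\le2^L$ and $\min\{\delta\Phi,\zeta\}\ge2^{-L}$. There is a one-pass algorithm with space $\delta^{-1}(dL/\zeta)^{O(1)}$ that, with probability at least $1-\zeta$, outputs a grid point $\hat\bfx$ and a number $V$ with
\[
 f(\hat\bfx)\le\OPT+\delta\Phi,\qquad |V-\OPT|\le\sqrt\delta\,\Phi.
\]
If $\bfc=0$, the algorithm does not need to know $\Phi$, and it keeps only a weighted subset of the rows.
\end{Lemma}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:solve} and \ref{thm:estimate}]
We may assume $R\le\lceil\log(1/\eps)\rceil$, since at this value both powers of $\eps$ are already $O(1)$. The first pass also computes $[\bfA\ \bfb]^\top[\bfA\ \bfb]$ exactly, which detects and solves the case $\OPT=0$. So assume $\OPT>0$.

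Set $\zeta=1/(10R)$. Set $\delta=\eps^{1/R}/(9C_1)$ for solving, and $\delta=\eps^{2/(2R-1)}/(9C_1)$ for estimating. In the first pass, apply Lemma \ref{lem:pass} with $\bfc=0$ and $\Phi_1=e(0,\bfr^*)=\OPT$. Its output $V_1$ satisfies $\OPT\le2V_1\le3\,\OPT$.

In pass $t\ge2$, let $\bfx_0$ be the previous output and take $\Phi_t=2V_1(C_1\delta)^{t-1}$. By \eqref{eq:excess}, we have $e(\bfc,\bfr^*)\le C_1\delta\Phi_{t-1}\le\Phi_t$. Also $\delta\Phi_t\ge\eps^{O(1)}\OPT\ge2^{-L}$ and $\Phi_t\le2^L$, so the lemma applies. All passes succeed with probability at least $9/10$. In that case the last outputs satisfy
\[
 f(\hat\bfx)-\OPT\le3(C_1\delta)^R\,\OPT,\qquad |V-\OPT|\le3(C_1\delta)^{R-1/2}\,\OPT.
\]
For each choice of $\delta$, the relevant bound is at most $\eps\,\OPT$.
\end{proof}

\section{Lower bounds}

We prove the following parametrized statement. Proofs of Lemmas \ref{lem:lookup}, \ref{lem:stage}, and \ref{lem:chase} are in Appendix \ref{app:lower}.

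\begin{Theorem}\label{thm:lower}
Let $p>1$ not be an even integer. There is a constant $C$ such that the following holds for all integers $k\ge2$ and $R,m\ge1$, with $N=2^k$. On instances with $d=m(R+1)k$, $n\le d\cdot2^{Ck}$, and $B\le CRk$, an $R$-pass algorithm needs
\begin{enumerate}
\item $\Omega(mN/R^3)$ bits to solve to precision $\eps\le(Nk^C)^{-R}$, and
\item $\Omega(N/R^3)$ bits to estimate to precision $\eps\le(Nk^C)^{-(R-1/2)}$.
\end{enumerate}
\end{Theorem}

\subsection{Lookup tables from $\ell_p$ losses}

Let $J=8\lceil p\rceil k+1$. Consider independent uniform signs $\beta_1,\dots,\beta_{J-2k}$ and $\alpha_{l,\tau,j}$, for $l\in[k]$, $\tau\in\{\pm1\}$, and $j\in\{1,2\}$. Their sample space $\Omega$ has size $2^{O(k)}$. For $\bfy\in\mathbb R^k$ and $u\in\{\pm1\}^k$, define
\[
 Z(\bfy)=\sum_h\beta_h+\sum_{l,\tau,j}\alpha_{l,\tau,j}\frac{1+\tau y_l}{2},\qquad
 \chi_u=\prod_h\beta_h\prod_l\alpha_{l,u_l,1}\alpha_{l,u_l,2}.
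\]
Thus $Z(u)$ is a sum of $J$ signs, and $\chi_u$ is the product of the same signs. For a table $T:\{\pm1\}^k\to\{\pm1\}$, let
\[
 P_T=\sum_uT(u)\chi_u,\qquad H_T(\bfy,s)=\E[P_T\cdot g(Z(\bfy)+s)].
\]
The variable $P_T$ takes integer values, and $\E|P_T|\le\sqrt N$ because the $\chi_u$ are orthonormal. Since $J$ is odd, negating all signs negates both $P_T$ and $Z(\bfy)$.

\begin{Lemma}[Stable lookup]\label{lem:lookup}
There are $\kappa$ and $\rho$, with $k^{-1/2}\lesssim|\kappa|\le J^{p-1}$ and $1/\rho$ an integer of order $k^{p+2}$, such that for every $T$ and $u$,
\[
 H_T(\bfy,s)=\kappa\,(T(u)\pm\rho/4)\qquad\text{whenever }\|\bfy-u\|_\infty\le\rho\text{ and }|s|\le\rho.
\]
\end{Lemma}

To turn $H_T$ into the derivative of an $\ell_p$ objective, we make the weights nonnegative and add a term that keeps $s$ small. For a large constant $C_2$, let
\[
 M=-\sgn(\kappa)\lceil C_2\sqrt N\,k^{2p+2}\rceil,\qquad \Lambda=\left\lceil\frac{|\kappa M|}{2(p-1)}\right\rceil,
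\]
and define
\[
 G_T(\bfy,s)=\E\bigl[(P_T+|P_T|)\,|Z(\bfy)+s|^p\bigr]+\Lambda\bigl(|1+s|^p+|1-s|^p\bigr).
\]
For $F:\{\pm1\}^k\to\{\pm1\}^k$ with coordinate functions $F^{(l)}$, the \emph{stage} of $F$ is
\[
 \mathcal G_F(\bfy,\bfz)=\sum_{l=1}^kG_{F^{(l)}}(\bfy,z_l/M).
\]

\begin{Lemma}[One stage]\label{lem:stage}
There are $\gamma\le1\le U$ with $U,1/\gamma\le\sqrt N\,k^{O(1)}$ such that the following hold.
\begin{enumerate}
\item $G_T(\bfy,s)\le U/k$ whenever $\|\bfy\|_\infty\le2$ and $|s|\le1$.
\item If $\|\bfy-u\|_\infty\le\rho$, there is $\bfz^\circ$ with $\|\bfz^\circ-F(u)\|_\infty\le\rho$ such that $\mathcal G_F(\bfy,\bfz)\ge\mathcal G_F(\bfy,\bfz^\circ)+\gamma$ for all $\bfz$ with $\|\bfz-F(u)\|_\infty>\rho$.
\end{enumerate}
\end{Lemma}

\subsection{Chaining the tables}

Given $v_0\in\{\pm1\}^k$ and tables $F_1,\dots,F_R$, let $v_t=F_t(v_{t-1})$. Let $K=\lceil(4U/\gamma)^{1/p}\rceil$ and $Q=K^p$, so that $4U/\gamma\le Q\le Nk^{O(1)}$. The \emph{chain} is the objective
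\begin{equation}\label{eq:chain}
 \mathcal F(\bfy_0,\dots,\bfy_R)=Q^R\,\|(\bfy_0-v_0)/\rho\|_p^p+\sum_{t=1}^RQ^{R-t}\,\mathcal G_{F_t}(\bfy_{t-1},\bfy_t).
\end{equation}
For estimation, let $T=F_R^{(1)}$. Define $\mathcal F_+$ and $\mathcal F_-$ by replacing the term $t=R$ with $G_T(\bfy_{R-1},\rho)$ and $G_{-T}(\bfy_{R-1},\rho)$, respectively.

\begin{Lemma}\label{lem:chain}
The minima of $\mathcal F$ and $\mathcal F_\pm$ are at most $2UQ^{R-1}$. Every point within $\gamma/4$ of the minimum value of $\mathcal F$ has $\|\bfy_t-v_t\|_\infty\le\rho$ for all $t$. The same holds for $\mathcal F_\pm$ and $t\le R-1$.
\end{Lemma}
\begin{proof}
For the first claim, take $\bfy_0=v_0$ and all other variables zero. For the rest, let $t$ be the first index at which the conclusion fails. Replace $\bfy_t$ by the point $\bfz^\circ$ of Lemma \ref{lem:stage}, or by $v_0$ if $t=0$, and set all later variables to zero. Earlier terms do not change, and term $t$ drops by at least $\gamma Q^{R-t}$. The later terms were nonnegative, and they now sum to at most $2UQ^{R-t-1}\le\gamma Q^{R-t}/2$. So the objective drops by at least $\gamma/2$, a contradiction.
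\end{proof}

\subsection{Reduction from pointer chasing}

Take $m$ independent uniformly random copies of $(v_0,F_1,\dots,F_R)$, indexed by $c\in[m]$. Player $0$ holds every $v_0^c$, and player $t\ge1$ holds every $F_t^c$. In each of $R$ rounds, players $R,R-1,\dots,0$, in this order, each write $S$ bits on a shared board. The next lemma is a direct sum version of the standard bound \cite{NW93,GM09}.

\begin{Lemma}[Pointer chasing]\label{lem:chase}
Suppose that, for uniformly random $c$, the first coordinate of $v_R^c$ can be guessed from $c$ and the board with probability at least $4/5$. Then $S=\Omega(mN/R^3)$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We first check that $\mathcal F$ and $\mathcal F_\pm$ are instances with integer entries. Multiply them by $|\Omega|\cdot|2M/\rho|^p$. Each expectation becomes a sum of $p$-th powers of affine forms with integer coefficients. The integer weights $P_T+|P_T|$, $\Lambda$, and $|\Omega|$ are realized by repeating rows. The weight $Q^{R-t}$ is realized by multiplying rows by $K^{R-t}$. Each term of \eqref{eq:chain} then has $2^{O(k)}$ rows with $O(Rk)$-bit entries, and we pad it with zero rows to a fixed length.

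Term $t$ depends only on the input of player $t$. If the terms are streamed in the order $R,\dots,0$, the players can simulate an $R$-pass algorithm by writing its memory on the board.

\emph{Solving.} Use the sum of $m$ chains on disjoint variables. Its minimum is at most $2mUQ^{R-1}\le m\gamma Q^R/2$. For large $C$ we have $\eps\le Q^{-R}/20$, so a correct output has total excess cost at most $m\gamma/40$. At least $9/10$ of the chains then have excess at most $\gamma/4$. By Lemma \ref{lem:chain}, rounding $\bfy_R$ recovers $v_R$ in each of them. The guess is right with probability at least $(9/10)^2\ge4/5$, and Lemma \ref{lem:chase} applies.

\emph{Estimating.} Use one copy, and run the algorithm on both $\mathcal F_+$ and $\mathcal F_-$. Their difference is $2\E[P_T|Z(\bfy_{R-1})+\rho|^p]$. Since $\E[P_T|Z(\bfy_{R-1})|^p]=0$ by symmetry, Lemma \ref{lem:lookup} gives
\[
 \mathcal F_+-\mathcal F_-=2p\int_0^\rho H_T(\bfy_{R-1},s)\,ds=2p\rho\kappa\,(T(v_{R-1})\pm\rho/4)
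\]
whenever $\|\bfy_{R-1}-v_{R-1}\|_\infty\le\rho$. By Lemma \ref{lem:chain}, this applies at the minimizers of both objectives. The number $\min\mathcal F_+-\min\mathcal F_-$ lies between the values of $\mathcal F_+-\mathcal F_-$ at these two points. So it has the sign of $\kappa T(v_{R-1})$ and magnitude at least $\rho|\kappa|$.

With probability at least $4/5$, both estimates are correct, and their total error is at most
\[
 4\eps UQ^{R-1}\le\eps\,N^{R-1/2}k^{O(R)}<\rho|\kappa|
\]
for large $C$. Their difference then reveals $T(v_{R-1})$, which is the first coordinate of $v_R$. Lemma \ref{lem:chase} applies with $2S$ in place of $S$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:solve} and \ref{thm:estimate}]
Let $X=\eps^{-1/R}$ for solving and $X=\eps^{-2/(2R-1)}$ for estimating. Since $R\le c\log(1/\eps)$, we may assume that $X$ exceeds any given constant. Let $k\ge2$ be largest with $2^kk^C\le X$. Then $2^k\ge X/(\log X)^{O(1)}$ and $(R+1)k\le4\log(1/\eps)\le d$. Apply Theorem \ref{thm:lower} with $m=\lfloor d/((R+1)k)\rfloor$, and pad with zero columns.
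\end{proof}

\begin{thebibliography}{WWXZ26}
\bibitem[ABKS21]{ABKS21} D. Adil, B. Bullins, R. Kyng, and S. Sachdeva. Almost-linear-time weighted $\ell_p$-norm solvers in slightly dense graphs via sparsification. ICALP, 2021.
\bibitem[AK08]{AK08} B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. Syst. Sci.}, 2008.
\bibitem[AKPS19]{AKPS19} D. Adil, R. Kyng, R. Peng, and S. Sachdeva. Iterative refinement for $\ell_p$-norm regression. SODA, 2019.
\bibitem[AKZ19]{AKZ19} S. Assadi, N. Karpov, and Q. Zhang. Distributed and streaming linear programming in low dimensions. PODS, 2019.
\bibitem[BBM05]{BBM05} P. Bartlett, O. Bousquet, and S. Mendelson. Local Rademacher complexities. \emph{Ann. Statist.}, 2005.
\bibitem[BCLL18]{BCLL18} S. Bubeck, M. Cohen, Y. T. Lee, and Y. Li. An homotopy method for $\ell_p$ regression provably beyond self-concordance and in input-sparsity time. STOC, 2018.
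\bibitem[CC07]{CC07} T. Chan and E. Chen. Multi-pass geometric algorithms. \emph{Discrete Comput. Geom.}, 2007.
\bibitem[CLS22]{CLS22} C. Chen, Y. Li, and Y. Sun. Online active regression. ICML, 2022.
\bibitem[CW09]{CW09} K. Clarkson and D. Woodruff. Numerical linear algebra in the streaming model. STOC, 2009.
\bibitem[DKS19]{DKS19} Y. Dagan, G. Kur, and O. Shamir. Space lower bounds for linear prediction in the streaming model. COLT, 2019.
\bibitem[GLP+24]{GLP24} M. Ghadiri, Y. T. Lee, S. Padmanabhan, W. Swartworth, D. Woodruff, and G. Ye. Improving the bit complexity of communication for distributed convex optimization. STOC, 2024.
\bibitem[GM09]{GM09} S. Guha and A. McGregor. Stream order and order statistics: quantile estimation in random-order streams. \emph{SIAM J. Comput.}, 2009.
\bibitem[HMSY25]{HMSY25} S. Hanneke, S. Moran, A. Shlimovich, and A. Yehudayoff. Data selection for ERMs. COLT, 2025.
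\bibitem[JLLS24]{JLLS24} A. Jambulapati, J. Lee, Y. Liu, and A. Sidford. Sparsifying generalized linear models. STOC, 2024.
\bibitem[JLS22]{JLS22} A. Jambulapati, Y. Liu, and A. Sidford. Improved iteration complexities for overconstrained $p$-norm regression. STOC, 2022.
\bibitem[JZ13]{JZ13} R. Johnson and T. Zhang. Accelerating stochastic gradient descent using predictive variance reduction. NeurIPS, 2013.
\bibitem[KPPS17]{KPPS17} R. Kyng, J. Pachocki, R. Peng, and S. Sachdeva. A framework for analyzing resparsification algorithms. SODA, 2017.
\bibitem[Li26]{Li26} Y. Li. A near-optimal lower bound for $\ell_p$-subspace embeddings, $1\le p<2$. arXiv:2608.14201, 2026.
\bibitem[LLW23]{LLW23} Y. Li, H. Lin, and D. Woodruff. $\ell_p$-regression in the arbitrary partition model of communication. COLT, 2023.
\bibitem[LWW21]{LWW21} Y. Li, R. Wang, and D. Woodruff. Tight bounds for the subspace sketch problem with applications. \emph{SIAM J. Comput.}, 2021.
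\bibitem[MMWY22]{MMWY22} C. Musco, C. Musco, D. Woodruff, and T. Yasuda. Active linear regression for $\ell_p$ norms and beyond. FOCS, 2022.
\bibitem[NW93]{NW93} N. Nisan and A. Wigderson. Rounds in communication complexity revisited. \emph{SIAM J. Comput.}, 1993.
\bibitem[VWW20]{VWW20} S. Vempala, R. Wang, and D. Woodruff. The communication complexity of optimization. SODA, 2020.
\bibitem[WWXZ26]{WWXZ26} L. Wang, D. Woodruff, S. Xie, and S. Zhou. Space-optimal streaming algorithms via efficient encodings. arXiv:2611.40650, 2026.
\bibitem[WY23]{WY23} D. Woodruff and T. Yasuda. Online Lewis weight sampling. SODA, 2023.
\bibitem[WY24]{WY24} D. Woodruff and T. Yasuda. Coresets for multiple $\ell_p$ regression. ICML, 2024. arXiv:2406.02432.
\end{thebibliography}

\appendix

\section{Sampling in one pass}\label{app:pass}

This appendix proves Lemma \ref{lem:pass}.

\subsection{Choosing the linear term}

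\begin{Lemma}\label{lem:variate}
Let $c\in\mathbb R$ and $\omega\ge0$. Set $\lambda=0$ if $|c|\le2\omega$, and $\lambda=pg(c)$ otherwise. Let $h(v)=|v|^p-|c|^p-\lambda(v-c)$. Then for all $u,v\in[c-\omega,c+\omega]$,
\[
 (h(v)-h(u))^2\lesssim\psi_c(\omega)\cdot\psi_u(v-u).
\]
\end{Lemma}
\begin{proof}
Let $a=|u|+|v-u|$. If $|c|\le2\omega$, then $|h(v)-h(u)|\le p|v-u|a^{p-1}$. The square of this is $p^2a^p\psi_u(v-u)$, and $a^p\lesssim\omega^p\lesssim\psi_c(\omega)$.

If $|c|>2\omega$, then $a$ and the absolute value of every point of the interval are within constant factors of $|c|$. So $|h'|\lesssim\omega|c|^{p-2}$ on the interval, and the left side is $O(\omega^2|c|^{p-2}\cdot(v-u)^2|c|^{p-2})$, as required.
\end{proof}

\subsection{The algorithm}

With sufficiently large constants $C_3$ and then $C_4$, set
\[
 \Gamma=C_3L\bar d^{\,q+1}/\zeta,\qquad s=\lceil C_4\,\delta^{-1}\bar d^{\,q+2}\Gamma^2L\rceil,\qquad \bar W=2^{\lceil\log(8n/\zeta)\rceil}.
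\]
The algorithm keeps a set $I$ of rows with weights $w_i$, and an affine function $\ell$ that starts at zero. They represent the convex function
\[
 \hat f(\bfx)=\ell(\bfx)+\sum_{i\in I}w_i|r_i(\bfx)|^p.
\]
Each arriving row joins $I$ with weight $1$. While $|I|>s$, the algorithm performs a \emph{toss}:
\begin{enumerate}
\item Let $K$ be the set of vectors $\bfz\in\mathbb R^I$ in the column span of the stored rows of $[\bfA\ \bfb]$ that satisfy $\sum_{i\in I}w_i\psi_{c_i}(z_i)\le\Gamma\Phi$. Let $\omega_i=\max_{\bfz\in K}|z_i|$.
\item Choose $i\in I$ minimizing $w_i\psi_{c_i}(\omega_i)$. Let $h$ be the function of Lemma \ref{lem:variate} for $(c_i,\omega_i)$.
\item Draw a uniform sign $\sigma$ and add $\sigma w_ih(r_i(\bfx))$ to $\hat f$. This doubles or deletes row $i$ and changes $\ell$.
\end{enumerate}
It aborts if a weight exceeds $\bar W$. At the end, it outputs the grid point $\hat\bfx$ minimizing $\hat f$, and $V=\hat f(\hat\bfx)$.

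By Lemma \ref{lem:spanner}, the row chosen in each toss satisfies
\begin{equation}\label{eq:light}
 w_i\psi_{c_i}(\omega_i)\le\beta\Phi,\qquad\text{where }\beta=\bar d^{\,q+1}\Gamma/s.
\end{equation}
If $\bfc=0$, then $h(v)=|v|^p$ and $\ell$ stays zero. By homogeneity, the choice of $i$ then does not depend on $\Phi$.

There are at most $n(1+\log\bar W)$ tosses, so $f$ and $\hat f$ are $2^{O(L)}$-Lipschitz on $\mathcal B$. The tosses do not depend on $\ell$. We may therefore store its coefficients with $O(L)$ bits each, and take the grid fine enough, so that all rounding changes function values by at most $2^{-L}/100\le\delta\Phi/100$. The space is $O(sdL)$ bits.

\subsection{Analysis}

Let $\mathcal L=\{\bfx\in\mathcal B:f(\bfx)\le\OPT+\delta\Phi\}$. For $\bfx\in\mathcal L$, inequality \eqref{eq:excess} gives $e(\bfr^*,\bfr(\bfx))\lesssim\delta\Phi$. The triangle inequality for $\sqrt e$ then gives $e(\bfc,\bfr(\bfx))\lesssim\Phi$. Define the deterministic numbers
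\[
 t_i=\max_{\bfx\in\mathcal L}\psi_{c_i}(r_i(\bfx)-c_i),\qquad t_i'=\max_{\bfx\in\mathcal L}\psi_{r_i^*}(r_i(\bfx)-r_i^*).
\]
By Fact \ref{fact:div} and Lemma \ref{lem:spanner}, we have $\sum_it_i\lesssim\bar d^{\,q+1}\Phi$ and $\sum_it_i'\lesssim\bar d^{\,q+1}\delta\Phi$.

Let $W_i$ be the largest weight that row $i$ ever has. Then $\Pr[W_i\ge2^j]\le2^{-j}$, so $\E\min\{W_i,\bar W\}=O(L)$. By a union bound and Markov's inequality, the following event $\mathcal E$ has probability at least $1-\zeta/2$: the algorithm does not abort, and
\[
 \sum_iW_it_i\le\Gamma\Phi,\qquad\sum_iW_it_i'\le\Gamma\delta\Phi.
\]
On $\mathcal E$, for every toss and every $\bfx\in\mathcal L$, the stored coordinates of $\bfr(\bfx)-\bfc$ form a vector in $K$. Hence $|r_i(\bfx)-c_i|\le\omega_i$, and Lemma \ref{lem:variate} applies.

We use the following form of Azuma's inequality. If each $\xi_j$ is determined before the sign $\sigma_j$ is drawn, then $\exp(\theta\sum\sigma_j\xi_j-\theta^2\sum\xi_j^2/2)$ is a supermartingale for every $\theta$. Consequently
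\begin{equation}\label{eq:azuma}
 \Pr\Bigl[\,\bigl|{\textstyle\sum_j}\sigma_j\xi_j\bigr|\ge a\ \text{ and }\ {\textstyle\sum_j}\xi_j^2\le b\Bigr]\le2e^{-a^2/(2b)}.
\end{equation}

\paragraph{Differences.} Fix $\bfx\in\mathcal L$, and let $Y(\bfx)=(\hat f-f)(\bfx)-(\hat f-f)(\bfx^*)$ at the end of the pass. This is a sum over tosses of $\sigma\xi$, with $\xi=w_i(h(r_i(\bfx))-h(r_i^*))$. On $\mathcal E$, Lemma \ref{lem:variate} and \eqref{eq:light} give $\xi^2\lesssim\beta\Phi\cdot w_it_i'$. The weights of row $i$ at its successive tosses are $1,2,4,\dots$, and they sum to at most $2W_i$. Therefore $\sum\xi^2\lesssim\beta\Gamma\delta\Phi^2$.

By \eqref{eq:azuma}, the probability that $\mathcal E$ holds and $|Y(\bfx)|>\delta\Phi/8$ is at most $2\exp(-\Omega(\delta/(\beta\Gamma)))\le2\exp(-\Omega(C_4\bar dL))$. Take a union bound over a $2^{-O(L)}$-net of $\mathcal L$ of size $2^{O(dL)}$, and use the Lipschitz bound. On $\mathcal E$, except with probability $\zeta/4$,
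\begin{equation}\label{eq:uniform}
 |Y(\bfx)|\le\delta\Phi/4\qquad\text{for all }\bfx\in\mathcal L.
\end{equation}

\paragraph{The value at the optimum.} The number $(\hat f-f)(\bfx^*)$ is a sum of $\sigma\xi$ with $\xi=w_i(h(r_i^*)-h(c_i))$, because $h(c_i)=0$. On $\mathcal E$ we have $\xi^2\lesssim\beta\Phi\cdot w_it_i$, so $\sum\xi^2\lesssim\beta\Gamma\Phi^2$. By \eqref{eq:azuma}, on $\mathcal E$, except with probability $\zeta/4$,
\begin{equation}\label{eq:value}
 |\hat f(\bfx^*)-\OPT|\le\sqrt\delta\,\Phi/2.
\end{equation}

\paragraph{Conclusion.} Let $\bfx\in\mathcal B\setminus\mathcal L$. The segment from $\bfx^*$ to $\bfx$ contains a point $\bfx'$ with $f(\bfx')=\OPT+\delta\Phi$. By \eqref{eq:uniform}, $\hat f(\bfx')\ge\hat f(\bfx^*)+3\delta\Phi/4$, and by convexity the same holds at $\bfx$. So $\hat\bfx\in\mathcal L$, even after rounding. Inequality \eqref{eq:uniform} also shows that $\min_{\mathcal B}\hat f$ is within $\delta\Phi/4$ of $\hat f(\bfx^*)$. Together with \eqref{eq:value}, this gives $|V-\OPT|\le\sqrt\delta\,\Phi$. \qed

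\section{Missing proofs for lower bounds}\label{app:lower}

\subsection{The top Fourier coefficient}

The following calculation adapts the one in \cite{LWW21}. It is the only place where we use that $p$ is not even.

\begin{Lemma}\label{lem:fourier}
Let $\sigma_1,\dots,\sigma_J$ be independent uniform signs, with $J>p$ odd. Then $\kappa=\E[g(\sum_i\sigma_i)\prod_i\sigma_i]$ satisfies $J^{-1/2}\lesssim|\kappa|\le J^{p-1}$.
\end{Lemma}
\begin{proof}
The upper bound is immediate. Let $j\ge0$ satisfy $2j<p<2j+2$. Let $\Pi$ be the Taylor polynomial of $\sin$ of degree $2j-1$, with $\Pi=0$ if $j=0$. The integral $I_p=\int_0^\infty(\sin t-\Pi(t))t^{-p}\,dt$ converges absolutely. By scaling and oddness,
\[
 I_p\,g(z)=\int_0^\infty(\sin(tz)-\Pi(tz))\,t^{-p}\,dt.
\]
Polynomials of degree less than $J$ are orthogonal to $\prod_i\sigma_i$. Also $\E[e^{\mathrm it\sum_i\sigma_i}\prod_i\sigma_i]=(\mathrm i\sin t)^J$. Hence
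\[
 |I_p\kappa|=\int_0^\infty\frac{\sin^Jt}{t^p}\,dt\ \ge\ \int_0^\pi\sin^Jt\,\bigl(t^{-p}-(t+\pi)^{-p}\bigr)\,dt\ \gtrsim\ J^{-1/2},
\]
where we used that each later full period contributes a positive amount.
\end{proof}

\subsection{Proof of the lookup lemma}

\begin{proof}[Proof of Lemma \ref{lem:lookup}]
Let $\kappa$ be as in Lemma \ref{lem:fourier}, and let $1/\rho=\lceil C_5k^{p+2}\rceil$ for a large constant $C_5$. Call the $J$ signs in $\chi_u$ \emph{active} and the others \emph{inactive}. The inactive part of $\chi_v$ is $\prod_{l:v_l\ne u_l}\alpha_{l,v_l,1}\alpha_{l,v_l,2}$. It determines $v$ and has even degree. So if $\phi$ is a function of the active signs and $\mu$ is a monomial in the inactive signs, at most one $v$ contributes to $\E[P_T\phi\mu]$. In particular,
\begin{equation}\label{eq:one}
 |\E[P_T\phi\mu]|\le\max|\phi|.
\end{equation}
If $\mu=1$, the contributing term is $v=u$. If $\mu$ has degree one, there is none.

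Write $\bfy=u+\eta$ and $Z(\bfy)+s=Z_0+W$, where $Z_0=Z(u)$ and
\[
 W=s+\sum_l\frac{u_l\eta_l}{2}\bigl(\alpha_{l,u_l,1}+\alpha_{l,u_l,2}-\alpha_{l,-u_l,1}-\alpha_{l,-u_l,2}\bigr).
\]
The absolute values of the coefficients of $W$ sum to at most $3k\rho\le1/2$. Since $Z_0$ is an odd integer, $1\le|Z_0|\le J$, and
\[
 g(Z_0+W)=\sum_{r\ge0}\binom{p-1}{r}g(Z_0)Z_0^{-r}\,W^r.
\]
The coefficient of each $W^r$ depends only on active signs and is $O(J^{p-1})$, uniformly in $r$. We multiply by $P_T$ and take expectations term by term.

\emph{Order zero.} This term equals $\kappa T(u)$.

\emph{Order one.} This term is $\E[P_Tg'(Z_0)W]$. The inactive signs in $W$ contribute nothing. Neither does $s$, because $\chi_u$ is odd and $g'(Z_0)$ is even under negating the active signs. For an active sign $\sigma$, symmetry and the identity $zg'(z)=(p-1)g(z)$ give
\[
 \E[\chi_ug'(Z_0)\sigma]=\frac1J\E[\chi_ug'(Z_0)Z_0]=\frac{(p-1)\kappa}{J}.
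\]
So this term has absolute value at most $|\kappa|(p-1)k\rho/J\le|\kappa|\rho/8$.

\emph{Higher orders.} Expand $W^r$ into monomials and apply \eqref{eq:one}. The total for $r\ge2$ is $O(J^{p-1}(3k\rho)^2)$. This is at most $|\kappa|\rho/8$ for large $C_5$, because $|\kappa|\gtrsim k^{-1/2}$.
\end{proof}

\subsection{Proof of the stage lemma}

\begin{proof}[Proof of Lemma \ref{lem:stage}]
In the first claim, $|Z(\bfy)+s|=O(k)$, $\E[P_T+|P_T|]\le2\sqrt N$, and $\Lambda\le\sqrt N\,k^{O(1)}$. This gives the bound $U$.

For the second claim, fix a coordinate table $T$ and a point $\bfy$ with $\|\bfy-u\|_\infty\le\rho$. Let $|z|\le2$ and $s=z/M$, so that $|s|\le\rho$. Then
\[
 \frac1p\,\partial_sG_T(\bfy,s)=H_T(\bfy,s)+\E\bigl[|P_T|\,g(Z(\bfy)+s)\bigr]+\Lambda\bigl(g(1+s)-g(1-s)\bigr).
\]
The second term vanishes at $s=0$, by negating all signs. The arguments of $g$ in it have absolute value between $1/2$ and $J+1$, so it is $O(\sqrt N J^{p-1}/|M|)$. The third term is
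\[
 2(p-1)\Lambda s+O(\Lambda s^2)=-\kappa z+O(J^{p-1}/|M|).
\]
For large $C_2$, these two errors sum to at most $|\kappa|\rho/4$. Let $\varphi(z)=G_T(\bfy,z/M)$. Lemma \ref{lem:lookup} and $\kappa/M<0$ now give
\[
 \varphi'(z)=p\,|\kappa/M|\,\bigl(z-T(u)\pm\rho/2\bigr)\qquad\text{for }|z|\le2.
\]
Since $\varphi$ is convex, it has a global minimizer within $\rho/2$ of $T(u)$. Integrating $\varphi'$ from $T(u)+\rho/2$ to $T(u)+\rho$, and likewise on the other side, shows that
\[
 \varphi(z)\ge\min\varphi+\gamma\quad\text{whenever }|z-T(u)|\ge\rho,\qquad\text{where }\gamma=p\,|\kappa/M|\,\rho^2/8.
\]
We have $\gamma\le1$ and $1/\gamma\le\sqrt N\,k^{O(1)}$. For fixed $\bfy$, the stage $\mathcal G_F$ is a sum of such functions of the separate coordinates $z_l$. Take $\bfz^\circ$ to consist of their minimizers.
\end{proof}

\subsection{Proof of the pointer chasing lemma}

\begin{proof}[Proof of Lemma \ref{lem:chase}]
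By averaging, we may assume that the protocol is deterministic. Let $X_t$ be the input of player $t$. Let $W_r$ consist of the board after $r$ rounds and the pointers $v_0^c,\dots,v_{r-1}^c$ for all $c$, with $W_0$ empty. Each value of $W_r$ corresponds to a product set of inputs, so $X_0,\dots,X_R$ are independent given $W_r$.

Let $\theta_r$ be the total variation distance between the law of $v_r^c$ given $W_r$ and the uniform law, averaged over $c$ and $W_r$. Then $\theta_0=0$. We show that
\begin{equation}\label{eq:step}
 \theta_r\le\theta_{r-1}+\sqrt{RS/(mN)}\qquad(1\le r\le R).
\end{equation}

Let $W_r'$ consist of $W_{r-1}$ and the messages of players $R,\dots,r$ in round $r$. Given $W_{r-1}$, these messages depend only on $X_r,\dots,X_R$, while $v_{r-1}^c$ depends only on $X_{r-1}$. So $v_{r-1}^c$ has the same law given $W_r'$ as given $W_{r-1}$. Next, $W_r$ is determined by $W_r'$ and $X_0,\dots,X_{r-1}$, which are independent of $X_r$ given $W_r'$. So $X_r$ has the same law given $W_r$ as given $W_r'$.

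Let $\tau_c(W_r',u)\in[0,1]$ be the distance from uniform of the law of $F_r^c(u)$ given $W_r'$. The two observations give
\[
 \theta_r=\E\,\tau_c(W_r',v_{r-1}^c)\le\theta_{r-1}+\E\,\tau_c(W_r',u),
\]
where $c$ and $u$ are uniform and independent of everything else.

The variable $W_r'$ is determined by the inputs other than $X_r$ and the $r$ messages of player $r$. Hence the mutual information $I(X_r;W_r')$ is at most $RS$ bits. The $mN$ entries $F_r^c(u)$ are independent, so on average each has at most $RS/(mN)$ bits of mutual information with $W_r'$. Pinsker's and Jensen's inequalities now give \eqref{eq:step}.

The guess is determined by $c$ and $W_R$, so it is right with probability at most $1/2+\theta_R$. Therefore $3/10\le R\sqrt{RS/(mN)}$.
\end{proof}

\section{Missing proofs for applications}

\begin{proof}[Proof of Corollary \ref{cor:passes}]
On these instances, the polynomial factors in Theorem \ref{thm:solve} are $\poly\log(1/\eps)$. Take logarithms of its two bounds and solve for $R$. If $R>c\log(1/\eps)$, the claimed lower bound holds trivially.
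\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iterations}]
Suppose that $R\le\log(1/\eps)$ queries suffice. Each query can be answered in one pass. After fixing the random bits, as in the proof of Lemma \ref{lem:chase}, the next query and the output are determined by the earlier answers. Storing all answers takes $S=\poly\log(1/\eps)$ bits, and Corollary \ref{cor:passes} applies.
\end{proof}

\end{document}
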